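\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\reals{{\mathbb R}}
\def\rats{{\mathbb Q}}
\def\eps{{\varepsilon}}
\def\A{{\cal A}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Tight Tradeoffs for Intersection Searching\\ amid Simplices in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the tradeoff between storage and query time for three intersection problems in $\reals^4$: (i) segment queries amid $n$ tetrahedra, (ii) triangle queries amid $n$ triangles, and (iii) tetrahedron queries amid $n$ segments. Ezra and Sharir solved problem (i) with $O^*(n^2)$ storage and $O^*(n^{1/2})$ query time, and asked for comparable solutions to the other two.

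For all three problems we obtain query time
\[
O^*\bigl(n^{4/3}/s^{1/2}+n/s^{1/4}+n^{3/4}/s^{1/8}\bigr)
\]
with $O^*(s)$ storage and expected preprocessing, for any $n\le s\le n^6$. This improves the known tradeoff for problem (i) whenever $n<s<n^2$, and for problems (ii) and (iii) whenever $n<s<n^6$. We then show that the new bound is optimal, up to factors $n^\eps$, for reporting on a pointer machine, for every $s$ and for each of the three problems. For $s\ge n^{4/3}$ it is also optimal in the semigroup model. The upper and lower bounds extend to segments and $(d-1)$-simplices in $\reals^d$.

As an application, collisions among $n$ tetrahedra that move with constant velocities in 3-space can be detected in $O^*(n^{8/5})$ expected time, instead of $O^*(n^{12/7})$.
\end{abstract}

%-------------------------------------------
\section{Introduction}

An intersection-searching structure stores $n$ geometric objects so that, given a query object, we can detect whether it meets a stored object, or count or report the objects that it meets. Following Ezra and Sharir~\cite{ES4}, we distinguish three setups in $\reals^4$: (i) the inputs are tetrahedra and the queries are segments, (ii) both are triangles, and (iii) the inputs are segments and the queries are tetrahedra. The first setup underlies ray shooting. All three arise when moving objects in 3-space are viewed in space-time.

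\paragraph{Earlier work.}
Lines and 2-planes in $\reals^4$ have six degrees of freedom. Using range searching in $\reals^6$, Ezra and Sharir~\cite{ES4} obtained, in each setup, query time\footnote{The notation $O^*(\cdot)$ hides a factor $n^{\eps}$, and $\Omega^*(\cdot)$ a factor $n^{-\eps}$, for any $\eps>0$, with constants that depend on $\eps$.} $O^*(n/s^{1/6})$ with $O^*(s)$ storage, for $n\le s\le n^6$. Their main theorem improves this, in setup (i), to $O^*(n^{1/2})$ query time with $O^*(n^2)$ storage. From it they derived the query bound $O^*(n^{7/6}/s^{1/3})$ for $s\le n^2$, and $O^*(n^{3/4}/s^{1/8})$ for $s\ge n^2$. This tradeoff meets the bound $O^*(n/s^{1/4})$, known for the much simpler case of input hyperplanes~\cite{AM}, only at $s=n^2$. They left open the problem of improving upon $O^*(n/s^{1/6})$ in setups (ii) and (iii).

Their method originates in their work on triangles in $\reals^3$~\cite{ES3}, which Agarwal et al.~\cite{AAEKS} extended to other flat objects in three dimensions. On the negative side, Afshani and Cheng~\cite{AC} showed that a pointer machine that reports the $k$ intersected objects in time $Q+O(k)$ needs storage $\Omega^*(n^6/Q^{131})$ for line queries amid tetrahedra, and $\Omega^*(n^6/Q^{125})$ in setup (ii). These bounds are tight only when $Q=n^{o(1)}$.

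\paragraph{The upper bound.}
By a \emph{polyhedron} we mean a nonempty closed convex polyhedron of constant complexity. It may be unbounded and may have any dimension. We make no general position assumptions.

\begin{theorem}\label{thm:main}
For any $n\le s\le n^6$, a set of $n$ polyhedra in $\reals^4$ can be preprocessed, in $O^*(s)$ expected time, into a structure of size $O^*(s)$ that answers an intersection detection or counting query with a polyhedron, or a ray-shooting query, in time $O^*(Q_4(n,s))$, where
\[
Q_4(n,s)=\begin{cases}
n^{4/3}/s^{1/2} & \text{for } n\le s\le n^{4/3},\\
n/s^{1/4} & \text{for } n^{4/3}\le s\le n^2,\\
n^{3/4}/s^{1/8} & \text{for } n^2\le s\le n^6 .
\end{cases}
\]
Reporting the $k$ intersected polyhedra takes $O(k)$ additional time.
\end{theorem}

Thus the bound for hyperplanes is attained on the whole interval $n^{4/3}\le s\le n^2$, and in all three setups. The main theorem of~\cite{ES4} is the case $s=n^2$ of setup (i). Table~\ref{tab} compares the bounds.

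\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
Storage & $n^{4/3}$ & $n^{8/5}$ & $n^2$ & $n^4$\\ \hline
Query time in~\cite{ES4}, setup (i) & $n^{13/18}$ & $n^{19/30}$ & $n^{1/2}$ & $n^{1/4}$\\
Query time in~\cite{ES4}, setups (ii), (iii) & $n^{7/9}$ & $n^{11/15}$ & $n^{2/3}$ & $n^{1/3}$\\
Theorem~\ref{thm:main}, all setups & $n^{2/3}$ & $n^{3/5}$ & $n^{1/2}$ & $n^{1/4}$
\end{tabular}
\caption{{\sf Old and new query bounds, up to factors $n^\eps$.}}\label{tab}
\end{table}

We prove a more general statement. For $d\ge3$ and $n\le s\le n^{2d-2}$, put
\begin{equation}\label{eq:Q}
Q_d(n,s)=\max\left\{\left(\frac{n^{3-1/(d-1)}}{s}\right)^{1/2},\ \frac{n}{s^{1/d}},\ \left(\frac{n^{2d-2}}{s}\right)^{1/(3d-4)}\right\}.
\end{equation}
For $d=4$ this is the function in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:general}
Fix $d\ge3$. Suppose that $d\le4$, or that all the inputs are segments, or that all the queries are segments. Then the assertions of Theorem~\ref{thm:main} hold in $\reals^d$, for $n\le s\le n^{2d-2}$, with $Q_d$ in place of $Q_4$.
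\end{theorem}

\paragraph{The lower bound.}
In setup (i) with $s\ge n^2$, our bound coincides with that of~\cite{ES4}. The next theorem shows that this is unavoidable in two standard models, whose definitions we recall in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Fix $d\ge3$ and let $n\le s\le n^{2d-2}$. Consider segment queries amid $n$ $(d-1)$-simplices in $\reals^d$, or $(d-1)$-simplex queries amid $n$ segments, or, for $d=4$, triangle queries amid $n$ triangles.
\begin{itemize}
\item[(a)] A pointer-machine structure of size $s$ that answers every reporting query in time $Q+O(k)$ has, in the worst case, $Q=\Omega^*(Q_d(n,s))$.
\item[(b)] If $s\ge n^{d/(d-1)}$, then a structure of size $s$ in the semigroup model has worst-case query cost $\Omega^*(Q_d(n,s))$.
\end{itemize}
\end{theorem}

For $d=4$, part (a) lowers the exponents $131$ and $125$ of~\cite{AC} to the optimal value $8$. For $d=3$ we have $Q_3=\max\{n^{5/4}/s^{1/2},n^{4/5}/s^{1/5}\}$, which is the tradeoff of~\cite{ES3}. That paper asks whether its tradeoff can be improved. For reporting on a pointer machine it cannot, for any $s$.

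\paragraph{Applications.}
Balancing preprocessing against the cost of the queries gives the following bounds.

\begin{corollary}\label{cor:batch}
Given $m$ red and $n$ blue polyhedra in $\reals^4$, we can detect or count the intersecting red-blue pairs in expected time
\[
O^*\bigl(m^{4/5}n^{4/5}+m^{2/3}n^{8/9}+m^{8/9}n^{2/3}+m+n\bigr),
\]
and report all $k$ of them in $O(k)$ additional time.
\end{corollary}

\begin{corollary}\label{cor:collision}
Let $n$ tetrahedra move in $\reals^3$, each with its own constant velocity. In $O^*(n^{8/5})$ expected time we can decide whether two of them collide, and count the colliding pairs.
\end{corollary}

For $m=n$, the bounds in~\cite{ES4} are $O^*(n^{13/8})$ for segments versus tetrahedra and for lines versus 2-flats, and $O^*(n^{12/7})$ for triangles versus triangles and for collision detection. All of them become $O^*(n^{8/5})$.

\paragraph{The technique.}
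As in~\cite{ES4}, we reduce the problem to testing the orientation of a line with respect to a $(d-2)$-flat. This test is symmetric under duality, so we are free to regard either the query or the input as the line, whatever the original objects are. Regarding the query as the line, and applying polynomial partitioning in $\reals^4$, leads to storage $n^2$ and query time $n^{1/2}$. Regarding the input as the line leads to a new breakpoint, with storage $n^{4/3}$ and query time $n^{2/3}$. We alternate between the two views within a single tree.

The idea of partitioning $\reals^d$ itself, and of treating the objects that are not passed to the recursion by a connectivity argument, is due to Ezra and Sharir~\cite{ES3,ES4}. Partitions for input lines in $\reals^3$, and exact counting, appear in~\cite{AAEKS}. Our lower bound uses the frameworks of~\cite{Af,Ch89,CR} and, like~\cite{AC}, thin objects. Its new ingredient is a sharp volume inequality, Lemma~\ref{lem:volume}.

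Section~\ref{sec:tools} collects the tools, and Section~\ref{sec:reduce} gives the reduction to orientation tests. The main structure is built in Section~\ref{sec:orient}. Section~\ref{sec:trade} derives the upper bounds, and Section~\ref{sec:lower} the lower bounds.

%-------------------------------------------
\section{Canonical Sets and Partition Trees}\label{sec:tools}

We use the real RAM model, in which operations on semi-algebraic sets of constant complexity, including quantifier elimination and the computation of connected components, take constant time~\cite{BPR}.

Let $\Gamma$ be the polygonal chain in the $(\sigma,\kappa)$-plane with vertices
\[
z_1=\Bigl(1,\,1-\tfrac1{2d-2}\Bigr),\quad
z_2=\Bigl(\tfrac d{d-1},\,1-\tfrac1{d-1}\Bigr),\quad
z_3=\Bigl(\tfrac d2,\,\tfrac12\Bigr),\quad
z_4=(2d-2,\,0).
\]
Its edges lie on the lines $\sigma+2\kappa=3-\frac1{d-1}$, $\sigma+d\kappa=d$, and $\sigma+(3d-4)\kappa=2d-2$. Hence $Q_d(n,n^\sigma)=n^\kappa$ for $(\sigma,\kappa)\in\Gamma$. Until Section~\ref{sec:trade} we fix a point $z=(\sigma,\kappa)\in\Gamma$.

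\paragraph{Schemes.}
Let $R(a,b)$ be a relation between inputs $a$ and queries $b$. A \emph{scheme} for $R$ preprocesses any set $P$ of $n$ inputs, with $O^*(n^\sigma)$ storage and expected time, and stores a family of nonempty \emph{canonical} subsets of $P$. Given $b$, it \emph{selects}, in $O^*(n^\kappa)$ time, pairwise disjoint canonical sets whose union is $\{a\in P: R(a,b)\}$. We also require that
\begin{equation}\label{eq:sums}
\sum_{\text{all } C}|C|^\sigma=O^*(n^\sigma),\qquad \sum_{\text{selected } C}|C|^\kappa=O^*(n^\kappa).
\end{equation}
A condition on $a$ alone, or on $b$ alone, has a trivial scheme. If $R$ and $R'$ have schemes then so does $R\wedge R'$: we build the scheme for $R'$ on every canonical set for $R$, and apply~\eqref{eq:sums}. If $R$ and $R'$ are mutually exclusive then $R\vee R'$ has a scheme too. So a relation has a scheme whenever it is determined by $O(1)$ tests, each of whose outcomes has a scheme.

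An algorithm is \emph{local} if it accesses the coordinates only through a fixed finite list of semi-algebraic predicates with rational coefficients, each applied to $O(1)$ inputs and possibly the query. The list may depend on $\eps$. Such an algorithm can use auxiliary objects that are semi-algebraically determined by $O(1)$ inputs, representing them by pointers to those inputs. Locality will allow us to remove degeneracies.

\paragraph{Partitions.}
A hyperplane \emph{crosses} a set if it meets the set without containing it. In the following known results, simplices are relatively open, possibly unbounded, and of any dimension. The implied constants do not depend on $r$ or $D$.
\begin{itemize}
\item[(P1)] \cite{Mat} Any $m\ge2r$ points in $\reals^d$ can be split into $O(r)$ classes of at most $m/r$ points, each enclosed in a simplex, so that every hyperplane crosses $O(r^{1-1/d})$ of these simplices.
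\item[(P2)] \cite{Ch93} For any $m$ hyperplanes, $\reals^d$ can be partitioned into $O(r^d)$ simplices, each crossed by at most $m/r$ hyperplanes.
\item[(P3)] \cite{Guth} For any $m$ real algebraic sets in $\reals^N$, of constant complexity and dimension at most $g$, there is a nonzero polynomial $F$ of degree $O(D)$ such that each of the $O(D^N)$ \emph{cells}, namely, the connected components of $\{F\ne0\}$, meets $O(m/D^{N-g})$ of the sets. An algebraic set of constant complexity and dimension $g'$ meets $O(D^{g'})$ cells~\cite{BB}.
\end{itemize}
For constant $r$ and $D$, the standard constructions take $O(m)$ expected time and are local. For (P2) and (P3) one computes the partition for a random \emph{sample} of constant size, checks it against all the objects, and repeats on failure; see~\cite{AAEZ} for (P3). The simplices of (P1) are cells of partitions of type (P2) for $O(1)$ test hyperplanes, which are themselves obtained from such partitions in dual space~\cite{Mat}. We take the polynomial $F$ to be a semi-algebraic function of the sample, defined over $\rats$. Its coefficients are then algebraic over the field generated by the coordinates of the sample.

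\paragraph{Alternating between two partitions.}
Consider a tree in which each node $\nu$ of depth $j$ holds a nonempty set $P_\nu$ of at most $n/r^j$ inputs. A query visits the root, and some children of each visited node. A node has \emph{type} $(\sigma',\kappa')$ if it has at most $c_0r^{\sigma'}$ children, of which any query visits at most $c_0r^{\kappa'}$. Here $c_0\ge1$ does not depend on $r$.

\begin{lemma}\label{lem:tree}
Suppose that $z\ge\theta z'+(1-\theta)z''$ coordinatewise, where $0\le\theta\le1$. Let the nodes of depth $j$ have type $z'$ if $\lfloor(j+1)\theta\rfloor>\lfloor j\theta\rfloor$, and type $z''$ otherwise. For any $\eps>0$, if $r$ is a sufficiently large constant, then
\[
\sum_{\text{all }\nu}|P_\nu|^\sigma=O(n^{\sigma+\eps}),\qquad
\sum_{\text{visited }\nu}|P_\nu|^\kappa=O(n^{\kappa+\eps}).
\]
\end{lemma}

\begin{proof}
Exactly $\lfloor j\theta\rfloor$ of the first $j$ levels are assigned type $z'$. So there are $O(c_0^jr^{j\sigma})$ nodes of depth $j$, of which $O(c_0^jr^{j\kappa})$ are visited, with constants that depend on $r$ but not on $j$. Their contributions to the two sums are $O(c_0^jn^\sigma)$ and $O(c_0^jn^\kappa)$. Finally, $j\le\log_rn$, so $c_0^j\le n^{\eps/2}$ when $r$ is large.
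\end{proof}

A \emph{linear test} is a condition $\varphi(x,y)>0$, where $x\in\reals^d$ is supplied by the input, $y\in\reals^d$ is supplied by the query, and $\varphi$ is affine in each argument. Arguments with fewer coordinates are padded with zeros. We need the usual multi-level structure for such tests, with one additional property.

\begin{lemma}\label{lem:linear}
A conjunction of $O(1)$ linear tests $\varphi_i(x_i,y_i)>0$, with rational coefficients, has a local scheme. Each canonical set $C$ comes with semi-algebraic sets $U_i\subseteq\reals^d$ of constant complexity, its \emph{certificates}, such that $x_i\in U_i$ for every member of $C$, and $\varphi_i(\cdot,y_i)>0$ throughout $U_i$ for every query that selects $C$.
\end{lemma}

\begin{proof}
It suffices to treat one test, since a canonical set for a conjunction inherits a certificate from each level. All four vertices of $\Gamma$ satisfy $\sigma\ge1$, $\kappa\ge0$ and $\sigma+d\kappa\ge d$. Hence so does $z$, and $z$ dominates a convex combination of $z'=(1,1-1/d)$ and $z''=(d,0)$. We build a tree as in Lemma~\ref{lem:tree}.

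At a node of type $z'$, apply (P1) to the points $x$. Each class forms a child and a canonical set, with its simplex as the certificate. A query $y$ visits the children whose simplices are crossed by the zero set of $\varphi(\cdot,y)$. It selects the classes on whose simplices $\varphi(\cdot,y)$ is positive.

At a node of type $z''$, apply (P2) to the zero sets of the nonconstant functions $\varphi(x,\cdot)$. For each simplex $\tau$, the inputs whose hyperplanes cross $\tau$ form a child. The inputs in $U=\{x:\varphi(x,\cdot)>0\text{ on }\tau\}$ form a canonical set with certificate $U$. A query $y\in\tau$ selects this set and visits this child.

Nodes of constant size are leaves, where singletons serve as canonical sets and as certificates. Each node has $O(1)$ canonical sets, so the bounds follow from Lemma~\ref{lem:tree}.
\end{proof}

%-------------------------------------------
\section{From Intersections to Orientation Tests}\label{sec:reduce}

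For $a=(u,v)$ and $b=(u',v')$ in $\reals^{d-1}\times\reals^{d-1}$, define
\[
\Delta(a,b)=(1+u\cdot u')(1+v\cdot v')-(u\cdot v')(v\cdot u').
\]
Note that $\Delta(a,b)=\Delta(b,a)$. Call the data \emph{generic} if the coordinates of all the inputs and of the query are algebraically independent over $\rats$. Section~\ref{sec:orient} proves the following.

\begin{proposition}\label{prop:orient}
For generic data, each of the relations $\Delta(a,b)>0$ and $\Delta(a,b)<0$ has a local scheme.
\end{proposition}

Here we show that this is all we need.

\begin{proposition}\label{prop:intersect}
Under the assumptions of Theorem~\ref{thm:general}, the relation ``the input intersects the query'' has a scheme, for arbitrary data.
\end{proposition}

\begin{proof}
\emph{Reduction to determinants.}
Write each polyhedron as the sum of the convex hull of $O(1)$ points $x$ and the cone spanned by $O(1)$ directions $y$. Its \emph{generators} are the vectors $(x,1)$ and $(y,0)$ in $\reals^{d+1}$. A segment has two generators. By repeating generators, we may assume that all inputs have the same number of them, and likewise all queries.

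Polyhedra with generators $g_i$ and $g'_j$ intersect if and only if $\sum\alpha_ig_i=\sum\alpha'_jg'_j$ for some nonnegative coefficients, with $\alpha_i>0$ for some $g_i$ that represents a point. Form the matrix whose columns are the $g_i$, the $g'_j$, and the $d+1$ unit vectors. The signs of the maximal minors of a matrix of full row rank determine the sign patterns of all linear dependences among its columns~\cite[Chapter~3]{OM}. In our matrix they also determine which generators represent points. Hence they determine whether the polyhedra intersect, and it suffices to give a scheme for each possible sign of one minor.

One of the two polyhedra contributes only $p\le2$ columns $x_1,\ldots,x_p$ to the minor, either because $d+1\le5$ or because it is a segment. If $p=0$, the minor depends on one object only. Otherwise it can be written as
\[
\Phi=\det\,(y_i\cdot x_j)_{i,j=1}^p ,
\]
where $y_1,\ldots,y_p\in\reals^{d+1}$ depend only on the other object. Indeed, if the remaining columns are dependent, take $y_i=0$. If not, let the $y_i$ be a basis of the orthogonal complement of their span $W$. Both $\Phi$ and the minor are then nonzero alternating $p$-forms on the $p$-dimensional space $\reals^{d+1}/W$, so they agree after $y_1$ is rescaled. Thus the input supplies $p$ vectors, the query supplies $p$ vectors, and $\Phi$ is symmetric in the two tuples.

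\emph{Generic vectors.}
Assume first that these vectors are generic. If $p=1$, divide each vector by its last coordinate. The sign of $\Phi$ is then given by a linear test. If $p=2$, apply to each pair an invertible $2\times2$ transformation that brings it to the form $(u,0,1)$, $(v,1,0)$. Then $\Phi$ becomes $\Delta$. The new data are generic, since the old coordinates are rational functions of equally many numbers, namely, the new coordinates and the entries of the transformations. In both cases we have multiplied $\Phi$ by two nonzero factors, each depending on one object only. Lemma~\ref{lem:linear} and Proposition~\ref{prop:orient} therefore give local schemes for $\Phi>0$ and for $\Phi<0$.

\emph{Arbitrary vectors.}
We use symbolic perturbation~\cite{EM,Yap}, which was applied to polynomial partitions in~\cite{AMS}. Attach to every coordinate its own infinitesimal, with $1\gg\xi_1\gg\xi_2\gg\cdots>0$, listing those of the query last. For each of the $2p$ arguments of $\Phi$ choose a sign, the same for all objects, and add to that argument its vector of infinitesimals with that sign. This gives $4^p$ perturbed versions of $\Phi$, none of which vanishes. By multilinearity their sum is $4^p\Phi$. Hence $\Phi>0$ if all the versions are positive, $\Phi<0$ if all are negative, and $\Phi=0$ otherwise. So it suffices to handle one version.

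We run the local scheme on the perturbed data. Each predicate is evaluated in $O(1)$ time, since it involves polynomials of bounded degree in $O(1)$ infinitesimals, and the sign of such a polynomial is that of its dominant term. For fixed inputs and a fixed query, only finitely many polynomials can arise in any execution. The real vectors $(\xi_i)$ that give all of them their symbolic signs contain a nonempty open set. One of these vectors makes the data generic. Every symbolic execution is thus an execution on that generic instance, so it is correct and obeys the same bounds.
\end{proof}

%-------------------------------------------
\section{Orientation Queries amid Lines and Flats}\label{sec:orient}

In this section we prove Proposition~\ref{prop:orient}.

\paragraph{Witness points.}
Write the points of $\reals^d$ as $(y,t)$, with $y\in\reals^{d-1}$. With $a=(u,v)$ we associate a line, an affine function, and a flat of dimension $d-2$ (empty if $u=0$):
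\[
\ell_a(t)=(u+tv,\,t),\qquad h_a(y,t)=v\cdot y+t,\qquad
\pi_a=\{(y,t): h_a(y,t)=0,\ 1+u\cdot y=0\}.
\]
The same notation applies to $b=(u',v')$. We have $h_a(\ell_b(t))=v\cdot u'+t(1+v\cdot v')$. So, when $1+v\cdot v'\ne0$, there is a unique point $w(a,b)\in\ell_b$ at which $h_a$ vanishes. At this point $1+u\cdot y=\Delta(a,b)/(1+v\cdot v')$. By this and by symmetry,
\begin{equation}\label{eq:witness}
\Delta(a,b)=0\iff w(a,b)\in\pi_a\iff w(b,a)\in\pi_b\qquad(\text{when }1+v\cdot v'\ne0).
\end{equation}
Moreover, $w(a,b)$ exists and lies in the open interval $\{\ell_b(t):t_1<t<t_2\}$ if and only if, for one (and then only one) sign $\eta\in\{-1,1\}$,
\begin{equation}\label{eq:interval}
\eta\,(1+v\cdot v')>0,\qquad \eta\,h_a(\ell_b(t_1))<0,\qquad \eta\,h_a(\ell_b(t_2))>0,
\end{equation}
where a condition with an infinite $t_i$ is omitted. These are linear tests, in which $a$ supplies $v$, and $b$ supplies $v'$ or an endpoint of the interval. The same holds with $a$ and $b$ interchanged.

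\subsection{The tree}

We use four kinds of nodes. Each kind maps an input $a$ to an algebraic set $X_a\subset\reals^N$ of dimension at most $g$, maps a query $b$ to an algebraic set $Y_b\subset\reals^N$ of dimension at most $N-g-1$, and assigns a \emph{witness} in $\reals^N$ to the pair $(a,b)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccccc}
Type & $N$ & $g$ & $X_a$ & $Y_b$ & Witness\\ \hline
$z_1$ & $2d-2$ & $0$ & $\{a\}$ & $\{a^*:\Delta(a^*,b)=0\}$ & $a$\\
$z_2$ & $d$ & $1$ & $\ell_a$ & $\pi_b$ & $w(b,a)$\\
$z_3$ & $d$ & $d-2$ & $\pi_a$ & $\ell_b$ & $w(a,b)$\\
$z_4$ & $2d-2$ & $2d-3$ & $\{b^*:\Delta(a,b^*)=0\}$ & $\{b\}$ & $b$
\end{tabular}
\end{center}
The witness belongs to $X_a$ in the first two rows, and to $Y_b$ in the last two.

The root holds all the inputs, and a node $\nu$ is a leaf if $|P_\nu|$ is below a suitable constant. Otherwise we apply (P3) to the sets $X_a$, for $a\in P_\nu$, choosing $D=\Theta(r^{1/(N-g)})$ so that each cell meets at most $|P_\nu|/r$ of them. The child of a cell $\tau$ holds those $a\in P_\nu$ that are not in the sample of $\nu$ and for which $X_a$ meets $\tau$. Empty children are omitted. A query $b$ that visits $\nu$ visits this child if $Y_b$ meets $\tau$.

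There are $O(r^{N/(N-g)})$ children, of which a query visits $O(r^{1-1/(N-g)})$. So the types are as listed. The point $z$ lies on an edge of $\Gamma$, and we alternate between the types of its two endpoints as in Lemma~\ref{lem:tree}.

If $a\in P_\nu$ is not in the sample of $\nu$, then the witness of $(a,b)$ at $\nu$ lies in a cell. To see this, note that the witness is a rational function of $(a,b)$ with dense image. (For $w(a,b)$, take $v'=0$, which gives the point $(u',-v\cdot u')$.) Its composition with the partitioning polynomial is therefore a nonzero rational function. The coefficients of this function are algebraic over the field generated by the sample, whereas the coordinates of $a$ and $b$ are algebraically independent over that field. So the function does not vanish at $(a,b)$.

\paragraph{The route of a pair.}
An input can be stored at many of the nodes that a query visits. To count it only once, we give each pair $(a,b)$ a unique \emph{route}, starting at the root. Suppose that the route has reached $\nu$. If $\nu$ is a leaf, or $a$ is in the sample of $\nu$, the route \emph{ends at $\nu$}. Otherwise, let $\tau$ be the cell of $\nu$ that contains the witness. If both $X_a$ and $Y_b$ meet $\tau$, the route continues to the child of $\tau$. If not, it \emph{stops at $\tau$}.

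For a cell $\tau$ of a node $\nu$, consider $\tau$ together with the cells through which the path from the root to $\nu$ passes. Let $I_\tau(a)$ be the intersection of $\ell_a$ with all of these cells that belong to nodes of type $z_2$. Let $J_\tau(b)$ be the intersection of $\ell_b$ with all those that belong to nodes of type $z_3$. (For $d=3$, where $z_2=z_3$, the type refers to the row of the table.) There are $O(\log n)$ cells, and each meets a line in $O(1)$ open intervals. So each of $I_\tau(a)$ and $J_\tau(b)$ is a union of $O(\log n)$ disjoint open intervals. These lists are updated, in $O(\log n)$ time per cell, as we descend the tree.

The route of $(a,b)$ stops at $\tau$ if and only if the following conditions hold.
\begin{itemize}
\item[(S1)] $a\in P_\nu$, $a$ is not in the sample of $\nu$, and $b$ visits $\nu$.
\item[(S2)] If $\nu$ has type $z_1$ or $z_2$, then $X_a$ meets $\tau$ and $Y_b$ does not. If $\nu$ has type $z_3$ or $z_4$, then $Y_b$ meets $\tau$ and $X_a$ does not.
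\item[(S3)] $w(b,a)\in I_\tau(a)$ and $w(a,b)\in J_\tau(b)$.
\end{itemize}
Necessity is immediate from the definitions. Conversely, (S1) implies that, at each proper ancestor of $\nu$, the input $a$ is not in the sample and both $X_a$ and $Y_b$ meet the cell that leads to $\nu$. At a node of type $z_1$ or $z_4$, this fact, or (S2) at $\nu$ itself, places the witness in the required cell. At the other nodes (S3) does so.

\subsection{Handling the pairs that stop at a cell}

Fix $\nu$ and $\tau$. Conditions (S1) and (S2) split into a condition on $a$ and a condition on $b$. Call an input or a query \emph{eligible} if it satisfies its condition.

To enforce (S3), we specify an index $i$, which ends of the $i$th interval of $I_\tau(a)$ are finite, which ends of the query interval are finite, and the sign $\eta$ in~\eqref{eq:interval}. There are $O(\log n)$ such specifications. For each of them, membership of the two witnesses in the two intervals is a conjunction of at most six linear tests. We build the structure of Lemma~\ref{lem:linear} for this conjunction, on the eligible inputs whose $i$th interval exists and has the specified form. An eligible query searches each structure with each interval of $J_\tau(b)$ that has the specified form. A witness lies in at most one interval of its list. Hence these $O(\log^2n)$ searches select disjoint sets, whose union consists of the inputs $a$ for which the route of $(a,b)$ stops at $\tau$.

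It remains to separate these inputs according to the sign of $\Delta$. The following lemma shows that this needs no further searching.

\begin{lemma}\label{lem:constant}
For each canonical set $C$ of these structures we can compute, in constant time, a semi-algebraic set $\A_C\subseteq\reals^{2d-2}$ of constant complexity such that $C\subseteq\A_C$, and $\Delta(\cdot,b)$ has no zero in $\A_C$ for any eligible query $b$ that selects $C$.
\end{lemma}

\begin{proof}
We distinguish cases according to the type of $\nu$. In each case $\A_C$ is defined by a first-order formula of constant size in $\tau$ and the certificates of $C$, and contains $C$ by construction.

\emph{Type $z_1$.} Take $\A_C=\tau$. By (S2), the zero set $Y_b$ of $\Delta(\cdot,b)$ misses $\tau$.

\emph{Type $z_4$.} Take $\A_C=\{a^*:X_{a^*}\cap\tau=\emptyset\}$. By (S2) we have $b\in\tau$, so $b\notin X_{a^*}$ for $a^*\in\A_C$.

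\emph{Type $z_3$.} Consider the certificates of the tests~\eqref{eq:interval} for $w(a,b)$. Let $\A_C$ consist of all $a^*=(u^*,v^*)$ such that $v^*$ lies in each of these certificates and $\pi_{a^*}\cap\tau=\emptyset$. Suppose that $b$ selects $C$ when searching with an interval $e$ of $J_\tau(b)$. Then~\eqref{eq:interval} holds for every $a^*\in\A_C$, so $w(a^*,b)$ exists and lies in $e\subseteq\tau$. It is therefore not in $\pi_{a^*}$, and $\Delta(a^*,b)\ne0$ by~\eqref{eq:witness}.

\emph{Type $z_2$.} Consider the certificates of the tests for $w(b,a)$. Let $\A_C$ consist of all $a^*=(u^*,v^*)$ for which $\ell_{a^*}$ contains an open interval $e\subseteq\tau$, of the specified form, such that $v^*$ and the finite endpoints of $e$ lie in their respective certificates. If $b$ selects $C$ and $a^*\in\A_C$, then $w(b,a^*)$ exists and lies in $e\subseteq\tau$. By (S2), $\pi_b$ misses $\tau$, so $\Delta(a^*,b)\ne0$ by~\eqref{eq:witness}.
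\end{proof}

During preprocessing we split each $C$ among the $O(1)$ connected components of $\A_C$. The nonempty parts are canonical sets of the final scheme. If $b$ selects $C$, then $\Delta(\cdot,b)$ has constant sign on each component. So the query evaluates $\Delta$ at one member of each part, and selects the parts that have the desired sign.

\paragraph{Wrapping up.}
For each node $\nu$, only $O(1)$ inputs can have routes that end at $\nu$. We store them as singleton canonical sets. A query that visits $\nu$ checks directly, for each of them, whether the route reaches $\nu$ and whether $\Delta$ has the desired sign. This takes $O(\log n)$ time. Every route ends or stops at exactly one place, so the selected sets are disjoint and have the correct union.

A node has $O(1)$ cells. By Lemma~\ref{lem:linear}, node $\nu$ contributes $O(|P_\nu|^{\sigma}n^\eps\log n)$ to the storage, to the expected preprocessing time, and to the first sum in~\eqref{eq:sums}. If visited, it contributes $O(|P_\nu|^{\kappa}n^\eps\log^2n)$ to the query time and to the second sum. Lemma~\ref{lem:tree} now gives all the required bounds.

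Finally, the scheme is local. A cell is determined by one sample, an endpoint of an interval by one line and one cell, a certificate by $O(1)$ inputs and endpoints, and $\A_C$ by one cell and $O(1)$ certificates. This proves Proposition~\ref{prop:orient}. \qed

%-------------------------------------------
\section{The Tradeoff and Its Applications}\label{sec:trade}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Write $s=n^\sigma$ and apply Proposition~\ref{prop:intersect} at the point $(\sigma,\kappa)$ of $\Gamma$. For a given $\eps$ we may round $\sigma$ to one of finitely many values, so the constants do not depend on $s$. We store each canonical set as a list, together with its size. By~\eqref{eq:sums}, and since $\sigma\ge1$, this takes $O^*(s)$ storage. The selected sets are nonempty and disjoint, which gives the bounds for detection, counting and reporting. Sums of weights from a commutative semigroup are obtained in the same way. The structure consists of trees and lists, so it can be implemented on a pointer machine.

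For ray shooting we apply parametric search~\cite{AM} to the detection procedure. That procedure explores $O(1)$ nested layers of trees of depth $O(\log n)$, so its tests can be arranged in a polylogarithmic number of parallel rounds. When the query is the initial segment of length $t$ of a fixed ray, each test is a semi-algebraic condition of constant complexity on $t$. A round is thus resolved by a binary search among its critical values, using $O(\log n)$ detection queries. The query time grows by a polylogarithmic factor.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:batch}]
Let $s=\max\{n,\ m^{2/3}n^{8/9},\ m^{4/5}n^{4/5},\ m^{8/9}n^{2/3}\}$. If $s\le n^6$, we preprocess the blue polyhedra with this parameter and query with each red one. Each of the three terms in~\eqref{eq:Q} is at most $s/m$, so the cost is $O^*(s)$. If $s>n^6$, we use the parameter $n^6$ instead, at cost $O^*(n^6+m)=O^*(s+m)$.
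\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:collision}]
A tetrahedron $T$ with velocity $v$ sweeps the polyhedron $\{(x+tv,t):x\in T,\ t\ge0\}$ in $\reals^4$. (A closed time interval is handled in the same way.) Two tetrahedra collide exactly when their polyhedra intersect. We apply Corollary~\ref{cor:batch} to two copies of this set of polyhedra, subtract $n$ from the count, and divide by two.
\end{proof}

%-------------------------------------------
\section{Matching Lower Bounds}\label{sec:lower}

In the \emph{pointer machine} model~\cite{CR}, a structure of size $s$ is a rooted directed graph with $s$ nodes and outdegree at most two. Each node stores at most one input object. A query explores the graph from the root, and must reach a node storing each object that it reports. Its cost is at least the number of explored nodes. In the \emph{semigroup} model~\cite{Ch89}, over a faithful semigroup, the structure stores sums over $s$ subsets of the input. The set of objects that meet a query must be a union of stored subsets, and the cost of the query is the number of subsets used.

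\subsection{The hard instances}

Put $q=d-1\ge2$. We describe objects by parameters $a=(a_0,a_1,a_2,a_3)\in\reals^{2q}$, with $a_0,a_1\in\reals$ and $a_2,a_3\in\reals^{q-1}$. For two such parameters $a$ and $b$, put
\[
\omega=1-a_3\cdot b_3,\qquad t=\frac{a_1+a_3\cdot b_2}{\omega},\qquad
\lambda=\frac{b_1+a_2\cdot b_3}{\omega},\qquad y=b_2+tb_3,
\]
\[
f(a,b)=a_0+b_0+a_2\cdot b_2+\frac{(a_1+a_3\cdot b_2)(b_1+a_2\cdot b_3)}{\omega}.
\]
The function $f$ is symmetric. Differentiating it with respect to $a_0,a_2,a_1,a_3$, in this order, gives
\begin{equation}\label{eq:grad}
\nabla_af=(1,\ y,\ \lambda,\ \lambda y).
\end{equation}
Let $H=[-c,c]^{2q}$, where the constant $c>0$ is so small that, on $H\times H$,
\[
\tfrac12\le\omega\le2,\qquad |t|,\ |\lambda|,\ \|y\|_\infty\le1,\qquad |f-a_0-b_0|\le c/4 .
\]

Fix a constant $K$ and simplices $\Sigma_j$ with $[-1,1]^j\subseteq\Sigma_j\subseteq[-K,K]^j$, for $j\le q$. Given $\delta>0$, we associate with $a$ and $b$ the following $(d-1)$-simplex and segment in $\reals\times\reals\times\reals^{d-2}$:
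\[
\{(a_1+a_3\cdot\bar y,\ \delta h-a_0-a_2\cdot\bar y,\ \bar y):(h,\bar y)\in\Sigma_q\},\qquad
\{(\bar t,\ b_0+b_1\bar t,\ b_2+\bar tb_3):|\bar t|\le1\}.
\]
For triangles in $\reals^4$ we use instead
\[
\{(a_1+a_3\cdot\bar y,\ -a_0-a_2\cdot\bar y,\ \bar y):\bar y\in\Sigma_2\},\qquad
\{(\bar t,\ b_0+b_1\bar t-\delta h,\ b_2+\bar tb_3):(h,\bar t)\in\Sigma_2\}.
\]
In both cases, equating the two parametrizations gives the unique solution $\bar t=t$, $\bar y=y$, $h=f(a,b)/\delta$. Hence, for $a,b\in H$,
\begin{equation}\label{eq:sandwich}
|f(a,b)|\le\delta\ \Longrightarrow\ \text{the two objects intersect}\ \Longrightarrow\ |f(a,b)|\le K\delta .
\end{equation}
We use nothing else about the objects. Since $f$ is symmetric, either family can serve as the input. From now on $a$ denotes an input and $b$ a query.

\subsection{A volume inequality}

For a measurable set $E$ we write $|E|$ for its Lebesgue measure in the space under discussion, and for a finite set $T$ we write $\#T$ for its size. We use two standard facts.
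\begin{itemize}
\item[(F1)] A compact set that spans an $m$-dimensional vector space contains $m$ elements such that every element of the set is a linear combination of them with coefficients in $[-1,1]$. This is Auerbach's argument: maximize the absolute value of the determinant, and apply Cramer's rule.
\item[(F2)] A nonempty compact set $E\subset\reals^m$ contains points $x_0,\ldots,x_m$ with $|\det(x_1-x_0,\ldots,x_m-x_0)|\ge2^{-m}|E|$. For $|E|>0$ this follows by applying (F1) to $E-x_0$.
\end{itemize}

The next lemma limits the measure of the queries that can meet all the members of a given set of inputs. Its first inequality is essentially the familiar one for points and hyperplanes. The other two exploit the product form of the gradient~\eqref{eq:grad}. Bounding measures through Jacobians in this way is a known method in the study of Radon-like operators; see Gressman~\cite{Gr}.

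\begin{lemma}\label{lem:volume}
Let $A,B\subseteq H$ be compact sets such that $|f|\le\delta$ on $A\times B$. Then
\[
|A|\,|B|=O(\delta^{d+1}),\qquad |A|\,|B|^q=O(\delta^{3q}),\qquad |A|^q\,|B|=O(\delta^{3q}).
\]
\end{lemma}

\begin{proof}
\emph{The first inequality.}
Fix $a_3$ and $b_3$ such that the corresponding slices $A',B'\subset\reals^d$ of $A$ and $B$ are nonempty. Let $A'',B''\subset\reals^q$ be their projections onto the coordinates $\alpha=(a_1,a_2)$ and $\zeta=(b_1,b_2)$. Since $f-a_0$ does not depend on $a_0$, we have $|A'|\le2\delta|A''|$. Similarly, $|B'|\le2\delta|B''|$.

On these slices $f$ is the sum of a function of $a$, a function of $b$, and the bilinear form $\alpha^TM\zeta$, where $M$ is block diagonal with blocks $1/\omega$ and $I+b_3a_3^T/\omega$. Thus $\det M=\omega^{-2}\ge1/4$. Choose $\alpha_0,\ldots,\alpha_q\in A''$ and $\zeta_0,\ldots,\zeta_q\in B''$ by (F2). Each number $(\alpha_i-\alpha_0)^TM(\zeta_j-\zeta_0)$ is a signed sum of four values of $f$ on $A\times B$, so its absolute value is at most $4\delta$. Taking the determinant of these numbers gives $|A''||B''|=O(\delta^q)$. Hence $|A'||B'|=O(\delta^{d+1})$, and it remains to integrate over $a_3$ and $b_3$.

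\emph{The second inequality.}
Assume that $|B|>0$. For $\mathbf b=(b^1,\ldots,b^{2q})\in B^{2q}$, let $J_{\mathbf b}(a)$ be the Jacobian determinant of the map $\Psi_{\mathbf b}(a)=(f(a,b^1),\ldots,f(a,b^{2q}))$. We claim that
\begin{equation}\label{eq:jac}
\max_{\mathbf b\in B^{2q}}|J_{\mathbf b}(a)|=\Omega\bigl((|B|/\delta)^q\bigr)\qquad\text{for every }a\in A .
\end{equation}

Fix $a\in A$, and let $E\subseteq[-1,1]^q$ be the image of $B$ under $b\mapsto(\lambda,y)$. For fixed $b_3$, the value $\lambda$ is an affine function of $b_1$ with slope $1/\omega$, and $y$ is an affine function of $b_2$ with determinant $1/\omega$. Also, $f-b_0$ does not depend on $b_0$. So the map $b\mapsto(f,\lambda,y,b_3)$ is injective, with Jacobian $\omega^{-2}\ge1/4$. It sends $B$ into $[-\delta,\delta]\times E\times[-c,c]^{q-1}$, and therefore $|E|=\Omega(|B|/\delta)$.

Let $E_\lambda\subseteq[-1,1]^{q-1}$ be the slice of $E$ at $\lambda$, and put
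\[
\gamma(\lambda)=2^{1-q}|E_\lambda|\le1,\qquad G=\sup\gamma,\qquad
W=\sup_{\lambda,\lambda'}\,(\lambda-\lambda')^2\gamma(\lambda)\gamma(\lambda').
\]
Choosing $\lambda_0$ with $\gamma(\lambda_0)\ge G/2$, we get
\[
2^{1-q}|E|=\int\gamma(\lambda)\,d\lambda\le\int_{-\infty}^{\infty}\min\Bigl\{G,\ \frac{2W}{G(\lambda-\lambda_0)^2}\Bigr\}\,d\lambda=4\sqrt{2W}.
\]
So there are $\lambda,\lambda'$ with $(\lambda-\lambda')^2\gamma(\lambda)\gamma(\lambda')=\Omega(|E|^2)$. By (F2), there are $q$ points $y_i\in E_\lambda$ such that the matrix $Y$ with rows $(1,y_i)$ has $|\det Y|\ge\gamma(\lambda)$. Obtain $Y'$ from $E_{\lambda'}$ in the same way, and let $\mathbf b$ consist of preimages in $B$ of these $2q$ points of $E$. By~\eqref{eq:grad},
\[
|J_{\mathbf b}(a)|=\left|\det\begin{pmatrix}Y&\lambda Y\\ Y'&\lambda'Y'\end{pmatrix}\right|
\ge|\lambda-\lambda'|^q\,\gamma(\lambda)\gamma(\lambda')
\ge\bigl((\lambda-\lambda')^2\gamma(\lambda)\gamma(\lambda')\bigr)^{q/2},
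\]
where the last step uses $\gamma\le1$ and $q\ge2$. The right-hand side is $\Omega(|E|^q)$, which proves~\eqref{eq:jac}.

The tuple $\mathbf b$ just found depends on $a$, but a constant number of tuples suffices for all $a$. Indeed, the functions $J_{\mathbf b}(a)\prod_i\omega(a,b^i)^2$, for $\mathbf b\in B^{2q}$, form a compact set of polynomials in $a$ of bounded degree. By (F1), and since $\frac12\le\omega\le2$, there are $O(1)$ tuples $\mathbf b_j$ such that $\max_{\mathbf b}|J_{\mathbf b}(a)|=O\bigl(\sum_j|J_{\mathbf b_j}(a)|\bigr)$ for all $a\in H$.

Each $\Psi_{\mathbf b_j}$ maps $A$ into $[-\delta,\delta]^{2q}$. By B\'ezout's theorem, any point has $O(1)$ preimages at which the Jacobian is nonzero. The change of variables formula thus gives $\int_A|J_{\mathbf b_j}|=O(\delta^{2q})$. Integrating~\eqref{eq:jac} over $A$, we obtain $|A|(|B|/\delta)^q=O(\delta^{2q})$, as asserted.

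The third inequality follows from the second by the symmetry of $f$.
\end{proof}

\subsection{Choosing the input}

For a finite set $T\subset H$, let $B(T)$ be the set of all $b\in H$ such that $|f(a,b)|\le K\delta$ for every $a\in T$. By~\eqref{eq:sandwich}, it contains every query in $H$ that meets all the objects of $T$. Put
\[
\psi(x)=\min\{\delta^3x^{1/q},\ \delta^{d+1}x,\ \delta^{3q}x^q\}.
\]
Lemma~\ref{lem:volume} says that $|B|=O(\psi(1/|A|))$ whenever $|f|=O(\delta)$ on $A\times B$.

\begin{lemma}\label{lem:random}
For every $\eps>0$ there is a positive integer $\beta$ with the following property. Let $n$ be sufficiently large, let $8\le k_0\le n/8$, and put $\delta=2ck_0/n$. Then there is a set $P\subset H$ of $n$ inputs such that
\begin{itemize}
\item[(a)] the queries in $H$ that meet at least $k_0$ inputs have measure at least $|H|/4$, and
\item[(b)] $|B(T)|=O(\psi(n^{1+\eps}/\#T))$ for every $T\subseteq P$ with $\#T\ge\beta$.
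\end{itemize}
\end{lemma}

\begin{proof}
Choose $n$ points independently and uniformly from $H$. Let $b\in H$ satisfy $|b_0|\le c/2$. Since $|f-a_0-b_0|\le c/4$ and $\delta\le c/4$, for any $a_1,a_2,a_3$ the values of $a_0$ with $|f|\le\delta$ form an interval of length $2\delta$ inside $[-c,c]$. So the number of inputs with $|f|\le\delta$ is binomial with mean $2k_0$. By Chebyshev's inequality it is less than $k_0$ with probability at most $2/k_0\le1/4$. By Markov's inequality, with probability at least $1/2$ this happens for at most half of these $b$, in measure. In that event (a) holds, by~\eqref{eq:sandwich}.

For (b), note that the functions $\omega(a,\cdot)f(a,\cdot)$ are polynomials of bounded degree, so they lie in a vector space of some constant dimension $m$. For a set $T_0$ of at most $m$ points of $H$, define
\[
A(T_0)=\{a\in H: |f(a,b)|\le4mK\delta\text{ for all }b\in B(T_0)\}.
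\]
By (F1), and since $\frac12\le\omega\le2$, every finite $T\subset H$ has such a subset $T_0$ with $T\subseteq A(T_0)$.

Fix at most $m$ of the random points, call this set $T_0$, and put $\mu=n|A(T_0)|/|H|$. The probability that at least $j$ of the other points fall in $A(T_0)$ is at most $(3\mu/j)^j$. Let $j_0=\lceil(m+1)/\eps\rceil$ and $j=\lceil\max\{j_0,3n^\eps\mu\}\rceil$. Then this probability is at most $n^{-m-1}$. There are $O(n^m)$ choices of $T_0$. So, with probability $1-O(1/n)$, every $A(T_0)$ contains at most $m+\max\{j_0,3n^\eps\mu\}$ points of $P$. Fix a set $P$ that has this property and satisfies (a).

Put $\beta=2m+j_0$. Let $T\subseteq P$ have $\#T\ge\beta$, and choose $T_0\subseteq T$ with $T\subseteq A(T_0)$. Since $\#T-m>j_0$, we must have $3n^\eps\mu\ge\#T-m\ge\#T/2$. That is, $1/|A(T_0)|=O(n^{1+\eps}/\#T)$. Now (b) follows by applying Lemma~\ref{lem:volume} to $A(T_0)$ and $B(T_0)\supseteq B(T)$.
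\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

The counting below follows~\cite{Af,CR} for pointer machines and~\cite{Ch89} for semigroups. Let $Q\ge1$ be the query bound. We may assume that $Q\le n^{1-1/(2d-2)}$, since $Q_d(n,s)$ never exceeds this value. Fix $\eps>0$ and apply Lemma~\ref{lem:random} with $k_0=8\beta Q$, so that $\delta=\Theta(Q/n)$. Call the queries in part (a) of that lemma \emph{heavy}.

\paragraph{Pointer machines.}
A heavy query has output size $k\ge k_0\ge Q$. It therefore explores a binary tree with at most $c_1k$ nodes, for some constant integer $c_1$. Mark one node of this tree for each reported object, and put $L=4c_1\beta$. By repeatedly detaching a minimal subtree with at least $L$ nodes, we cut the tree into connected pieces of at most $2L$ nodes, all but one of which have at least $L$ nodes. There are at most $k/(4\beta)+1\le k/(2\beta)$ pieces. Those with fewer than $\beta$ marks contain at most $k/2$ marks in total. So at least $k/(4L)$ pieces have $\beta$ or more marks.

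Call a set of $\beta$ inputs a \emph{cluster} if all its members are stored at nodes that can be reached from a common node in at most $2L$ steps. Since $L$ is a constant, there are $O(s)$ clusters. We have just shown that each heavy query lies in $B(T)$ for at least $k_0/(4L)=\Omega(Q)$ distinct clusters $T$. Integrating over the heavy queries and using Lemma~\ref{lem:random}(b), we get
\[
Q=O\Bigl(\sum_{\text{clusters }T}|B(T)|\Bigr)=O\bigl(s\,\psi(n^{1+\eps})\bigr).
\]
Substituting $\delta=\Theta(Q/n)$ in the three terms of $\psi$ gives
\begin{equation}\label{eq:space}
s=\Omega^*\left(\max\left\{\frac{n^{3-1/(d-1)}}{Q^2},\ \frac{n^d}{Q^d},\ \frac{n^{2d-2}}{Q^{3d-4}}\right\}\right),
\end{equation}
which is part (a).

\paragraph{Semigroups.}
The output of a heavy query $b$ is the union of at most $Q$ stored sets $T$, and $b\in B(T)$ for each of them. The sets with fewer than $\beta$ members cover at most $\beta Q\le k_0/2$ inputs, so the others cover at least $k_0/2$. Integrating over the heavy queries, and using the last two terms of $\psi$, we get
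\[
Q=O\Bigl(\sum_{\text{stored }T,\ \#T\ge\beta}\#T\cdot|B(T)|\Bigr)
=O\Bigl(s\cdot\min\bigl\{\delta^{d+1}n^{1+\eps},\ \delta^{3q}n^{(1+\eps)q}\bigr\}\Bigr).
\]
This yields the last two bounds in~\eqref{eq:space}. For $s\ge n^{d/(d-1)}$ the first term in~\eqref{eq:Q} is at most the second, so part (b) follows. \qed

\medskip
\noindent{\bf Remarks. (i)} Theorem~\ref{thm:lower} concerns reporting and semigroup queries. It does not rule out faster structures for detection or ray shooting, or for counting in a stronger model.

\medskip
\noindent{\bf (ii)} For $d\ge5$, two simplices can each contribute three or more columns to a minor in Section~\ref{sec:reduce}. The witness then ranges over a flat of dimension at least two, and its membership in a cell no longer reduces to the linear tests~\eqref{eq:interval}. We leave the tradeoff for that case open.

\end{document}
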